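\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\RCAo}{\mathsf{RCA}_0^{\omega}}
\newcommand{\RCAO}{\mathsf{RCA}_0^{\Lambda}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\TR}{\Pi_1^0\textup{-}\mathsf{TRANS}}
\newcommand{\HAC}{\mathsf{HAC}_{\mathsf{int}}}
\newcommand{\MU}{\mathsf{MU}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\EXT}{\mathsf{EXT}}
\newcommand{\WIN}{\mathsf{WIN}}
\newcommand{\WWKL}{\mathsf{WWKL}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\ov}{\overline}
\newcommand{\seq}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\out}{out}

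\begin{document}
\title{The exact scope of the nonstandard extensionality trick}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders' \emph{nonstandard extensionality trick} derives Transfer for $\Pi^0_1$-formulas from a uniform solution to a problem, and then extracts a term defining Feferman's $\mu$. We determine for which problems this is possible. To each problem we attach an ordinal rank. For problems with instances in Cantor space, and relative to a real parameter, the trick succeeds over $\RCAO$ exactly when the rank is below $\omega^\omega$, and over $\PP$ exactly when it is below $\varepsilon_0$. Weak weak K\"onig's lemma has rank $0$, and every infinite countable rank occurs. We also give a variant, using one unbounded search, which applies to every Borel problem without a continuous solution. In particular, $\RCAo$ proves $(\exists^2)$ from the mere existence of a functional $\Phi$ with $\Phi(X)\not\leq_T X$ for all $X\subseteq\N$.
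\end{abstract}
\maketitle

\section{Introduction}
Grilliot showed that an effectively discontinuous functional of type two computes the quantifier $\exists^2$ (\cite{Gri}). Kohlenbach made this argument a basic tool of higher-order Reverse Mathematics (\cite{Koh05}), and Sanders found a counterpart in Nonstandard Analysis, the \emph{nonstandard extensionality trick} (\cite{San17}). For weak weak K\"onig's lemma, \cite[Theorem 3.6]{San17} shows that the system $\RCAO$ proves $\UU\WWKL^+\leftrightarrow\TR$. The forward implication yields a term $t$ such that
\begin{equation}\label{source}
\UU\WWKL(\Phi)\wedge\EXT(\Phi,\Xi)\rightarrow\MU(t(\Phi,\Xi)).
\end{equation}
Thus $t$ defines Feferman's search operator from any functional $\Phi$ choosing paths through trees of positive measure, together with an extensionality functional $\Xi$ for $\Phi$. Binary expansion and the intermediate value theorem are treated in the same paper.

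\medskip

The method is applied to the Reverse Mathematics zoo in \cite{Zoo}, down to the existence of non-computable sets. There the functionals supply witnesses for number quantifiers in addition to the solutions themselves. Further equivalences with $(\exists^2)$ can be found in \cite{HM,Koh05,SY}. These results rest on discontinuities constructed for the principle at hand, which leaves open \emph{for which problems} a theorem like \eqref{source} holds.

\medskip

Our main result, Theorem \ref{main}, answers this question for all problems with instances in Cantor space. The continuous ways of choosing finitely many digits of a solution form a tree, and we call its height the \emph{rank} of the problem. Relative to a real parameter, the nonstandard implication is provable in $\RCAO$ if and only if a term of $\RCAo$ as in \eqref{source} exists, if and only if the rank is below $\omega^\omega$. For the system $\PP$ and G\"odel's $T$, the threshold is $\varepsilon_0$. Formula \eqref{source} is a case of rank $0$, while Theorem \ref{examples} provides $\Pi^0_1$-problems on either side of both thresholds.

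\medskip

In Section \ref{beyond} we pass these limits. A single algorithm, involving one unbounded search and no extensionality functional, computes $\exists^2$ from every solution operator for a Borel problem without a continuous one. It uses a real which depends only on the problem. As an application, the witnesses can be removed from the theorem on non-computable sets in \cite{Zoo}, although no term of G\"odel's $T$ then performs the reduction.

\medskip

Finally, we list our debts. The game we use is the Wadge game of Nobrega and Pauly (\cite{NP}). Brattka proved that its first player has a winning strategy exactly for the effectively discontinuous problems (\cite{Bra}). Following Pauly and Sold\`a (\cite{PS}), Mourad recently ranked discontinuous problems by games with ordinal clocks (\cite{Mou}). His rank is a Weihrauch invariant and ours is not (Remark \ref{coding}), but our clocks and examples are close in spirit to his. The device of looking one step ahead is adapted from Escard\'o's work on decidable discontinuity (\cite{Esc13,Esc15}), itself related to Ishihara's tricks (\cite{Ish}). Our negative results use Tait's infinite terms (\cite{Tait}), a variant of Howard's majorisation (\cite{How}), and convergence as in Scarpellini's model (\cite{Sca}; see also \cite{Xu}).

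\section{Systems, problems, and games}
In this section, we fix the formal setting.

\subsection{The systems $\PP$ and $\RCAO$}
We use the systems of \cite{BBS} as presented in \cite[\S2]{San17}. The system $\PP$ extends Peano arithmetic in all finite types, whose terms form G\"odel's $T$. The system $\RCAO$ extends $\RCAo$, whose terms use recursion of type $0$ only and form the class $T_0$. Finite sequences are treated by coding.

Closed terms are standard, and application preserves standardness. As in \cite{BS}, the basic axioms include that numbers below a standard number are standard. The only other external axiom needed in our derivations is
\[\tag{$\HAC$}
(\forall^\st x)(\exists^\st y)\varphi(x,y)\rightarrow(\exists^\st F)(\forall^\st x)(\exists y\in F(x))\varphi(x,y),
\]
where $\varphi$ is internal and $F(x)$ is a finite sequence. The derivations of $\TR$ in Section \ref{sharper} and Theorem \ref{clocked} do not use quantifier-free choice, so they are also valid in $\PP$.

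\begin{thm}[Term extraction; \cite{BBS}, {\cite[\S2.2]{San17}}]\label{extract}
Let $\varphi$ be internal. If $\RCAO$ proves $(\forall^\st\underline x)(\exists^\st y)\varphi(\underline x,y,\underline a)$, then $\RCAo$ proves $(\forall\underline x)(\exists y\in t(\underline x))\varphi(\underline x,y,\underline a)$ for some closed $t\in T_0$. The same holds for $\PP$, $\mathsf{E}\textup{-}\mathsf{PA}^{\omega*}$, and $T$.
\end{thm}

\subsection{Notations}
We write $\ov xn$ for $\seq{x(0),\dots,x(n-1)}$, $*$ for concatenation, and $\sigma\prec x$ if $\sigma$ is an initial segment of $x$. The set of such $x\in\N^\N$ is $[\sigma]$. The formula $x\approx x'$ means $(\forall^\st n)(x(n)=x'(n))$, and $\varphi^\st$ results from $\varphi$ by restricting all unbounded quantifiers to standard objects. For $\Phi$ of type $1\to1$, we abbreviate:
\begin{align*}
\TR&\equiv(\forall^\st f^1)[(\exists n)f(n)=0\rightarrow(\exists^\st n)f(n)=0],\\
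\TJ(E)&\equiv(\forall f^1)[(\exists n)f(n)=0\leftrightarrow E(f)=0],\\
\MU(\mu)&\equiv(\forall f^1)[(\exists n)f(n)=0\rightarrow f(\mu(f))=0],\\
\SE(\Phi)&\equiv(\forall^\st x,x')[x\approx x'\rightarrow\Phi(x)\approx\Phi(x')],\\
\EXT(\Phi,\Xi)&\equiv(\forall x,x',k)[\ov x\,\Xi(x,x',k)=\ov{x'}\,\Xi(x,x',k)\rightarrow\ov{\Phi(x)}k=\ov{\Phi(x')}k].
\end{align*}
The axioms $(\exists^2)\equiv(\exists E)\TJ(E)$ and $(\mu^2)\equiv(\exists\mu)\MU(\mu)$ are equivalent over $\RCAo$ (\cite{Koh05}). The \emph{canonical} extensionality functional $\Xi_\Phi(x,x',k)$ is $0$ if $\ov{\Phi(x)}k=\ov{\Phi(x')}k$, and is otherwise the least $N$ with $\ov xN\neq\ov{x'}N$.

Given $\TR$, standard $x\approx x'$ are equal, so $\SE(\Phi)$ holds for every $\Phi$. Moreover, $\HAC$ then provides a standard $\xi^2$ such that
\begin{equation}\label{xi}
(\forall^\st f)[(\exists n)f(n)=0\rightarrow f(\xi(f))=0].
\end{equation}
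Our metatheory is $\mathsf{ZFC}$, and `true' means true in the full type structure. A `real' is an element of $\N^\N$.

\subsection{Problems and their games}
\begin{defi}[Problems]
A \emph{problem} is an internal formula $A(x^1,y^1)$ such that $(\forall x)(\exists y)A(x,y)$ is true. It may have fixed parameters of any type, which are not assumed standard. If $A(x,y)$, then $y$ is a \emph{solution} of $x$. A \emph{realiser} is a $\Phi$ satisfying $\UU A(\Phi)\equiv(\forall x)A(x,\Phi(x))$. We put $\UU A\equiv(\exists\Phi)\UU A(\Phi)$ and, following \cite{San17,Zoo},
\[
\UU A^+\equiv(\exists^\st\Phi)\big[(\forall^\st x)A(x,\Phi(x))\wedge\SE(\Phi)\big].
\]
The problem is \emph{bounded} if there is a real $b$ such that, for all $x$, each solution of the pointwise minimum $\min(x,b)$ is a solution of $x$.
\end{defi}
Every problem of the form $x\leq_11\rightarrow\varphi(x,y)$ is bounded. This covers all true statements beginning `for every set $X\subseteq\N$ there is $y^1$', whatever the complexity of $\varphi$.

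\medskip

In round $n$ of the game for $A$, player I plays a number $x(n)$, and then player II plays a number $p(n)$. The move $0$ is a pass, and the move $i+1$ announces $i$ as the next digit of a solution. Player II must announce an entire solution of $x$.

\begin{defi}[Strategies]
For a finite sequence $s$, let $\out(s)$ result from deleting the zeros and subtracting $1$ from the other entries. We say that $p^1$ \emph{spells} $y^1$ if
\[
(\forall n)(\out(\ov pn)\prec y)\wedge(\forall n)(\exists m\geq n)(p(m)\neq0).
\]
A \emph{strategy} (for I) is a function $\tau$ from finite sequences to $\N$. Put $\tau[p](n):=\tau(\ov pn)$ and $x_s:=\tau[s*00\dots]$. That $\tau$ is winning is expressed by
\[
\WIN_A(\tau)\equiv(\forall p,y)\big[p\text{ spells }y\rightarrow\neg A(\tau[p],y)\big].
\]
\end{defi}
Clearly $x_{s*\seq0}=x_s$, and if $p,p'$ agree below $n$, then so do $\tau[p],\tau[p']$.

Suppose that $p$ is standard and $(p\text{ spells }y)^\st$. By $\HAC$ there is a standard $B^1$ such that $p$ has a non-zero value in $[n,B(n))$ for all standard $n$. Iterating $B$, we obtain a standard $\ell^1$ with
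\begin{equation}\label{ell}
(\forall^\st j)(\exists m)\big[\ell(j)\leq m<\ell(j+1)\wedge p(m)\neq0\big].
\end{equation}

\section{A sharper extensionality trick}\label{sharper}
In this section, we prove two general facts about standard extensional functionals. They replace the counterexamples which \cite{San17,Zoo} construct for each problem.

\subsection{Looking one step ahead}
A sequence $(z_n)$ of reals \emph{approaches} $x$ if $\ov{z_n}n=\ov xn$ for all $n$. As in Grilliot's argument, define a term by
\begin{equation}\label{v}
v(h)(j):=\begin{cases}z_m(j)&\text{if $h$ has a zero $\leq j$, and $m$ is the least one,}\\ x(j)&\text{otherwise.}\end{cases}
\end{equation}
If $(z_n)$ approaches $x$, then $v(h)=z_M$ when $M$ is the least zero of $h$, and $v(h)=x$ when $h$ has no zero. Given $\Phi,x,k$, let $D(u)$ be the quantifier-free formula $\ov{\Phi(u)}k\neq\ov{\Phi(x)}k$.

The proofs in \cite{San17} exhibit a discontinuity at the nonstandard index supplied by a failure of $\TR$. It turns out that information about the standard indices suffices.

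\begin{lem}[$\RCAO$]\label{look}
Let $\Phi,x,k$ and the sequence $(z_n)$ be standard. Suppose that $\SE(\Phi)$ holds and $(z_n)$ approaches $x$. Then $(\forall^\st n)D(z_n)$ implies $\TR$.
\end{lem}
\begin{proof}
Suppose a standard $f$ has a zero but no standard zero. Define a standard $h\leq_11$ by
\[
h(m)=0\leftrightarrow\big[f(m)=0\vee\neg D(z_{m+1})\big].
\]
Then $h$ has a least zero $M$, which is nonstandard. Since $h(M-1)\neq0$, we have $D(z_M)$, and hence $D(v(h))$ by the internal axiom of extensionality. But $v(h)$ is standard and $v(h)\approx x$. As $k$ is standard, this contradicts $\SE(\Phi)$.
\end{proof}

The following consequence needs no parameter-free Transfer; compare \cite[\S4]{BS}.
\begin{cor}
The system $\RCAO$ proves $(\exists^2)^\st\leftrightarrow\TR$.
\end{cor}
\begin{proof}
If $E$ is standard and $\TJ(E)^\st$, then $\Phi(f):=\lambda n.\min(E(f),1)$ satisfies $\SE(\Phi)$. Apply the lemma to $x=11\dots$, $z_n=1^n*00\dots$, and $k=1$. The converse follows from \eqref{xi}.
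\end{proof}

\subsection{Playing with a functional}\label{play}
Given $\tau$ and $\Phi$, we define a play $p$ for II, who announces a digit only after checking that $\Phi$ confirms it on the resulting instance. Suppose $s_n=\ov pn$ is defined, and put
\begin{gather*}
\sigma_n:=\out(s_n),\qquad a_n:=x_{s_n},\qquad i_n:=\Phi(a_n)(|\sigma_n|),\qquad b_n:=x_{s_n*\seq{i_n+1}},\\
p(n):=\begin{cases}i_n+1&\text{if }\sigma_n*\seq{i_n}\prec\Phi(b_n),\\0&\text{otherwise.}\end{cases}
\end{gather*}
Finally, let $x:=\tau[p]$. The recursion only carries the number $s_n$, so all these objects are given by terms of $T_0$ in $\tau$ and $\Phi$. Both $(a_n)$ and $(b_n)$ approach $x$.

A pass leaves $\sigma_n,a_n,i_n$ unchanged, while after any other move $a_{n+1}=b_n$. Quantifier-free induction therefore gives $\sigma_n\prec\Phi(a_n)$, and so
\begin{equation}\label{inv}
(\forall n)\big(\sigma_n*\seq{i_n}\prec\Phi(a_n)\big).
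\end{equation}

\begin{thm}[$\RCAO$]\label{fixed}
Assume $\neg\TR$. If $\tau,\Phi$ are standard and $\SE(\Phi)$, then the standard play $p$ above satisfies $(p\text{ spells }\Phi(\tau[p]))^\st$.
\end{thm}
\begin{proof}
Fix a standard $n$. First of all, apply Lemma \ref{look} to the point $x$, the sequence $z_m:=a_{n+m}$, and $k:=|\sigma_n|$. For some $m$, the reals $\Phi(a_{n+m})$ and $\Phi(x)$ agree below $|\sigma_n|$. Since $\sigma_{n+m}$ extends $\sigma_n$, \eqref{inv} yields $\sigma_n\prec\Phi(x)$.

Secondly, apply the lemma to the point $a_n$, the sequence $z_m:=x_{s_n*0^m*\seq{i_n+1}}$, and $k:=|\sigma_n|+1$. By \eqref{inv}, there is a standard $m$ with $\sigma_n*\seq{i_n}\prec\Phi(z_m)$. If $p$ vanishes on $[n,n+m)$, then $z_m=b_{n+m}$ and hence $p(n+m)\neq0$. So $p$ has a non-zero value at a standard argument $\geq n$.
\end{proof}

\section{The scope of the trick}
In this section, we characterise the problems for which $\UU A^+$ implies $\TR$, and those for which a term as in \eqref{source} exists.

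\subsection{The rank of a problem}
\begin{defi}[Rank]
An \emph{approximation of length $L$} to $A$ is a continuous $g:\N^\N\to\N^L$ such that each $g(x)$ is an initial segment of a solution of $x$. A \emph{child} of $g$ is an approximation $g'$ of length $L+1$ with $g'(x)$ extending $g(x)$ for all $x$. Put $\rk(g):=\infty$ if an infinite chain of successive children starts at $g$, and otherwise
\[
\rk(g):=\sup\{\rk(g')+1: g'\text{ is a child of }g\}.
\]
The \emph{rank} $\rk(A)$ is the rank of the unique approximation of length $0$.
\end{defi}
For instance, $\WWKL$ has rank $0$. Indeed, an approximation of length $1$ would have a constant value $\seq i$ near the full binary tree, and arbitrarily near that tree there are trees of positive measure with no path starting with $i$.

\begin{thm}\label{main}
For a bounded problem $A$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\rk(A)<\omega^\omega$.
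\item[(b)] For some internal formula $\delta(r^1)$ which is true of some real, $\RCAO$ proves
\[
(\exists^\st r)\delta(r)\rightarrow\big[\UU A^+\rightarrow\TR\big].
\]
\item[(c)] For some closed $t\in T_0$ and some real $r$, it is true that
\[
(\forall\Phi,\Xi)\big[\UU A(\Phi)\wedge\EXT(\Phi,\Xi)\rightarrow\MU(t(r,\Phi,\Xi))\big].
\]
\end{enumerate}
The same holds with $\varepsilon_0$, $\PP$, and $T$ in place of $\omega^\omega$, $\RCAO$, and $T_0$. In both versions, \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)} holds for unbounded problems too.
\end{thm}
The real $r$ accounts for the fact that $A$ is arbitrary. It depends on $A$ only, and it disappears in the concrete cases of Section \ref{exsec}. The proof occupies the next two subsections.

\subsection{From ranks to Transfer}
\begin{defi}[Clocks]
Let $\lhd$ be a linear order with least element $0$. A \emph{clock} for a strategy $\tau$ is a map $o$ from finite sequences to this order such that, for all $s$ and $i$:
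\begin{enumerate}
\item[(C1)] $o(s*\seq0)=o(s)$;
\item[(C2)] if $o(s)\neq0$, then $o(s*\seq{i+1})\lhd o(s)$;
\item[(C3)] if $o(s)=0$, then no solution of $x_s$ extends $\out(s)$.
\end{enumerate}
For orders on $\N$, this is an internal statement about $\tau$, $o$, and $\lhd$.
\end{defi}

\begin{lem}\label{clocks}
If $\rk(A)<\infty$, then some strategy has a clock whose values are ordinals $\leq\rk(A)+1$. Conversely, $\rk(A)\leq o(\seq{})$ for every ordinal-valued clock $o$.
\end{lem}
\begin{proof}
Approximations and their ranks also make sense on non-empty clopen sets. If the domain of $g$ is partitioned into clopen sets on each of which $g$ has rank $\geq\beta$, then $\rk(g)\geq\beta$. This follows by induction on $\beta$: given $\gamma<\beta$, choose a child of rank $\geq\gamma$ on each piece and glue these together.

Put $c(\rho,\sigma):=0$ if some $x\in[\rho]$ has no solution extending $\sigma$, and in that case let $X(\rho,\sigma)$ be such an $x$. Otherwise, the constant map $\sigma$ is an approximation on $[\rho]$, of rank $\beta$ say, and we put $c(\rho,\sigma):=\beta+1$, where $\infty+1=\infty$. If $\beta<\infty$, we claim that some $x\in[\rho]$ satisfies
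\begin{equation}\label{drop}
(\forall m\geq|\rho|)(\forall i)\big[c(\ov xm,\sigma*\seq i)<c(\rho,\sigma)\big].
\end{equation}
If not, each $x\in[\rho]$ has a least $m_x\geq|\rho|$ such that $c(\ov xm_x,\sigma*\seq i)\geq\beta+1$ for some $i$. The sets $[\ov xm_x]$ partition $[\rho]$. Choosing one such $i$ for each piece and gluing, we obtain a child of rank $\geq\beta$ of a map of rank $\beta$, which is absurd. In this case, let $X(\rho,\sigma)$ be an $x$ as in \eqref{drop}.

We now define reals $u_s$ and ordinals $o(s)$, starting with $u_{\seq{}}:=X(\seq{},\seq{})$ and $o(\seq{}):=c(\seq{},\seq{})=\rk(A)+1$. Let $s'=s*\seq j$. If $j=0$ or $o(s)=0$, put $u_{s'}:=u_s$ and $o(s'):=o(s)$. Otherwise, put
\[
u_{s'}:=X(\ov{u_s}|s'|,\out(s')),\qquad o(s'):=c(\ov{u_s}|s'|,\out(s')).
\]
Whenever $o(s)\neq0$, we have $u_s=X(\rho,\out(s))$ and $o(s)=c(\rho,\out(s))$ for some $\rho$ with $|\rho|\leq|s|$. Hence \eqref{drop} gives (C2). Let $\tau(s):=u_s(|s|)$. As $u_{s'}$ agrees with $u_s$ below $|s'|$, we have $x_s=u_s$ for all $s$. Now (C1) and (C3) hold by construction.

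\medskip

For the converse, we show by induction on $o(s)$ that $\rk(g)\leq o(s)$ for every approximation $g$ with $g(x_s)=\out(s)$. For such $g$, (C3) gives $o(s)\neq0$. Let $g'$ be a child of $g$, with $g'(x_s)=\out(s)*\seq i$. By continuity, $g'(x_{s'})=\out(s')$ for $s'=s*0^m*\seq{i+1}$ and large $m$. Thus $\rk(g')\leq o(s')<o(s)$, as required.
\end{proof}

Call $W^2$ a \emph{stopping functional} for an order $\lhd$ on $\N$ if
\[
(\forall h^1)\neg\big[h(W(h)+1)\lhd h(W(h))\big].
\]
\begin{thm}[$\RCAO$]\label{clocked}
Let $\tau,o,\lhd,W$ be standard, where $o$ is a clock for $\tau$ with values in $\lhd$, and $W$ is a stopping functional for $\lhd$. Then $\UU A^+\rightarrow\TR$.
\end{thm}
\begin{proof}
Let $\Phi$ be as in $\UU A^+$, assume $\neg\TR$, and consider the play from Section \ref{play}. For standard $n$, the real $a_n$ is standard, so $\Phi(a_n)$ is a solution of $a_n$. It extends $\sigma_n$ by \eqref{inv}, whence $o(s_n)\neq0$ by (C3).

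By Theorem \ref{fixed}, there is a standard $\ell$ as in \eqref{ell}. Then $h:=\lambda j.o(s_{\ell(j)})$ and $j:=W(h)$ are standard, as are all $n\leq\ell(j+1)$. By (C1) and (C2), the values $o(s_n)$ do not increase between $n=\ell(j)$ and $n=\ell(j+1)$, and by \eqref{ell} they decrease at least once. Quantifier-free induction gives $h(j+1)\lhd h(j)$, contrary to the choice of $j$.
\end{proof}

\begin{proof}[Proof of \textup{(a)}$\Rightarrow$\textup{(b)} in Theorem \ref{main}]
For each fixed $\alpha<\omega^\omega$, $\RCAo$ proves that the usual primitive recursive ordering of type $\alpha$ has no infinite descending sequence. By Gentzen's theorem, $\mathsf{E}\textup{-}\mathsf{PA}^\omega$ does so for each $\alpha<\varepsilon_0$. These statements have the form $(\forall h^1)(\exists j^0)$ followed by a quantifier-free formula. The functional interpretation (\cite[Ch.~10]{Koh08}) thus provides closed terms, of $T_0$ and $T$ respectively, which are provably stopping functionals.

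Choose an infinite $\alpha>\rk(A)+1$ below the threshold. Let $\delta(r)$ say that $r$ codes a strategy and a clock for it with values in the ordering for $\alpha$. Such an $r$ exists by Lemma \ref{clocks}, and Theorem \ref{clocked} gives (b).
\end{proof}

\begin{proof}[Proof of \textup{(b)}$\Rightarrow$\textup{(c)} in Theorem \ref{main}]
We follow \cite{San17}. For standard $\Xi$, the formula $\EXT(\Phi,\Xi)$ implies $\SE(\Phi)$. So the system in (b) proves
\begin{multline*}
(\forall^\st r,\Phi,\Xi,f)(\exists^\st n)\big[\delta(r)\wedge\UU A(\Phi)\wedge\EXT(\Phi,\Xi)\\ \wedge(\exists m)f(m)=0\rightarrow f(n)=0\big].
\end{multline*}
Theorem \ref{extract} gives a closed term listing finitely many candidates for $n$. Let $t(r,\Phi,\Xi)(f)$ be the first zero of $f$ in this list, and $0$ if there is none.
\end{proof}

\subsection{From terms to ranks}
The term in (c) is applied to discontinuous functionals, so its computations need not be finite. We shall bound its values by a term of type two, to which ordinal analysis applies.

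For $F:\N^\N\to\N$, write $F^\sigma(w):=F(\sigma*w)$. For continuous $F$, put $\|F\|:=0$ if $F$ is constant, and $\|F\|:=\sup_i(\|F^{\seq i}\|+1)$ otherwise. The next lemma is classical, and we derive it in the form needed.

\begin{lem}\label{height}
If $F^2$ is given by a closed term of $T_0$, then $\|F\|<\omega^\omega$. If it is given by a closed term of $T$, then $\|F\|<\varepsilon_0$.
\end{lem}
\begin{proof}
Induction on $\|G\|$ shows that
\begin{equation}\label{comp}
\text{if $\|F_n\|\leq\alpha$ for all $n$, then }\|\lambda w.F_{G(w)}(w)\|\leq\alpha+\|G\|.
\end{equation}
As $\|\lambda w.w(n)\|=n+1$, it follows that $\|\lambda w.w(G(w))\|\leq\omega+\|G\|$.

For $T_0$, treat the recursor as a constant and put $F(w)$ in long $\beta\eta$-normal form. It is then built from $0$ and number variables by the operations $a+1$, $w(a)$, and $R_0(a,\lambda mn.b,c)$. We claim that for each such term there is $d$ such that, as a functional of $w$, it has norm $\leq\omega^d$ for all values of the number variables. Only recursion needs comment. If $\omega^d$ is a bound for $a,b,c$, then by \eqref{comp} the result of $j$ recursion steps has norm $\leq\omega^d\cdot(j+1)$. Another use of \eqref{comp} bounds the whole term by $\omega^{d+1}+\omega^d$.

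For $T$, we use Tait's theorem that every term has the same value as a normal infinite term of ordinal length below $\varepsilon_0$ (\cite{Tait}; see also \cite[\S4]{AF}). A normal term of type $0$ with only $w$ free is $0$, $a+1$, $w(a)$, or $\seq{a_0,a_1,\dots}(b)$, where the displayed subterms are shorter terms of the same kind. By \eqref{comp} and induction, such a term of length $\beta$ has norm below $\omega^{\beta+1}$.
\end{proof}

Next, we take Howard's majorisation modulo finite sets. For an object $a$ and a sequence $(a_n)$ of objects of the same type, define $a\sqsubseteq(a_n)$ as follows. At type $0$, it means that $a\leq a_n$ for all but finitely many $n$. At function types, it means that $b\sqsubseteq(b_n)$ always implies $a(b)\sqsubseteq(a_n(b_n))$.

\begin{lem}\label{maj}
For every closed $t\in T$ there is a closed $t^*\in T$ with $t\sqsubseteq(t^*,t^*,\dots)$. If $t\in T_0$, one can take $t^*\in T_0$.
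\end{lem}
\begin{proof}
The relation is preserved by application. Zero, successor, and the combinators are related to themselves. For a recursor $R$, let $R^*abm$ be the pointwise maximum of $Rabj$ over $j\leq m$. Suppose $a\sqsubseteq(a_n)$, $b\sqsubseteq(b_n)$, and $m\sqsubseteq(m_n)$. Induction on $j$ gives $Rabj\sqsubseteq(Ra_nb_nj)$ for every $j$. For almost all $n$, we have $Ra_nb_nm\leq R^*a_nb_nm_n$ pointwise. Applying both sides to related arguments down to type $0$, we obtain $Rabm\sqsubseteq(R^*a_nb_nm_n)$.
\end{proof}

\begin{proof}[Proof of \textup{(c)}$\Rightarrow$\textup{(a)} in Theorem \ref{main}]
Let $t,r$ be as in (c), let $b$ witness that $A$ is bounded, and put
\[
F(w):=t^*\big(w,\ \lambda xk.w(k),\ \lambda xx'k.w(k)\big)(\lambda k.1).
\]
By Lemma \ref{height}, it suffices to prove $\rk(A)\leq\|F\|$.

Let $g$ be an approximation of length $L$. For $k<L$, let $w_g(k)$ be the least $N$ such that, for all $j\leq k$ and $x,x'\leq_1b$,
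\[
r(j)\leq N,\qquad g(x)(j)\leq N,\qquad \ov xN=\ov{x'}N\rightarrow g(x)(j)=g(x')(j).
\]
This number exists by compactness. The finite sequence $w_g$ is non-decreasing, and if $g'$ is a child of $g$, then $w_{g'}$ extends $w_g$ by one entry. We claim that $F^{w_g}$ is never constant. Induction on $\|F^{w_g}\|$ then gives $\rk(g)\leq\|F^{w_g}\|$, which finishes the proof.

To prove the claim, choose for each $x$ a solution $\Phi(x)$ of $\min(x,b)$ which extends $g(\min(x,b))$. Then $\Phi$ is a realiser. For $k<L$ and arbitrary $x,x'$, the numbers $r(k)$, $\Phi(x)(k)$, and $\Xi_\Phi(x,x',k)$ are at most $w_g(k)$.

Let $w_n:=w_g*nnn\dots$, which is non-decreasing for large $n$. For any fixed $x,x',k$, whether or not $k<L$, these three numbers are at most $w_n(k)$ for almost all $n$. Hence
\[
r\sqsubseteq(w_n),\qquad\Phi\sqsubseteq(\lambda xk.w_n(k)),\qquad\Xi_\Phi\sqsubseteq(\lambda xx'k.w_n(k)).
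\]
By Lemma \ref{maj}, each $f\leq_11$ satisfies $t(r,\Phi,\Xi_\Phi)(f)\leq F(w_n)$ for almost all $n$. If $F^{w_g}$ had constant value $c$, then $t(r,\Phi,\Xi_\Phi)$ would fail to find a zero of $f=1^{c+1}*00\dots$, contradicting (c).
\end{proof}

\subsection{Problems of transfinite rank}\label{exsec}
First of all, Theorem \ref{clocked} contains the implication $\UU\WWKL^+\rightarrow\TR$ from \cite{San17}. Player I describes the full binary tree until II announces a digit $i$, and then omits all sufficiently long sequences starting with $i$. The clock drops from $1$ to $0$ at that moment. We now show that transfinite clocks are really needed.

\medskip

Let $\alpha$ be an infinite countable ordinal. Code the ordinals $\leq\alpha$ bijectively by numbers, with $0$ coding $0$. For $\beta>0$, let $\beta[m]$ be the largest $\gamma<\beta$ with code $\leq m$, and put $0[m]:=0$. This operation is non-decreasing in both arguments.

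Suppose $x\leq_12$ has its non-zero entries at $m_0<m_1<\dots$. If there is a least $l$ with $\alpha[m_0]\dots[m_l]=0$, we say that $x$ \emph{forbids} $\seq{x(m_0)-1,\dots,x(m_l)-1}$. Let $A_\alpha(x,y)$ state that $y\leq_11$ and that $y$ extends no sequence forbidden by $\min(x,2)$. This is a bounded problem with a closed graph. For $\alpha\leq\varepsilon_0$ we use the usual notations, so that $A_\alpha$ is $\Pi_1^0$ without parameters.

\begin{thm}\label{examples}
We have $\rk(A_\alpha)=\alpha$. For $\omega\leq\alpha\leq\varepsilon_0$, the equivalence $\UU A_\alpha^+\leftrightarrow\TR$ is provable in $\RCAO$ if and only if $\alpha<\omega^\omega$, and in $\PP$ if and only if $\alpha<\varepsilon_0$.
\end{thm}
\begin{proof}
Let I copy II, that is, put $\tau(\seq{}):=0$ and $\tau(s*\seq j):=\min(j,2)$. Put $o(s):=0$ if $s$ has an entry above $2$. Otherwise, put $o(s):=\alpha[m_0]\dots[m_l]$, where the $m_j$ are the positions of the non-zero entries of $x_s$; this is $\alpha$ if there are none. If $o(s)=0$, then $\out(s)$ is not binary or has an initial segment forbidden by $x_s$. Thus $o$ is a clock, and $\rk(A_\alpha)\leq\alpha$ by Lemma \ref{clocks}.

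For the lower bound, let $\nu=\seq{n_0,\dots,n_{k-1}}$ satisfy $\alpha[n_0]\dots[n_{k-1}]=1+\beta$ for some $\beta$. For $x\leq_12$ and $j<k$, let $g_\nu(x)(j)$ be $2-x(m_j)$ if $m_j$ exists and $m_j<n_j$, and $0$ otherwise. Extend $g_\nu$ to all $x$ via $\min(x,2)$. This map is continuous.

If $x$ forbade an initial segment of $g_\nu(x)$, of length $l+1$ say, then $m_j\geq n_j$ for all $j\leq l$. Monotonicity would give $\alpha[m_0]\dots[m_l]\geq1+\beta>0$, which is impossible. Since $x$ forbids at most one sequence, $g_\nu(x)$ extends to a solution. So $g_\nu$ is an approximation. For each $\gamma<\beta$ we have $(1+\beta)[n]\geq1+\gamma$ for large $n$, whence $\rk(g_\nu)\geq\beta$ by induction on $\beta$. As $1+\alpha=\alpha$, we obtain $\rk(A_\alpha)\geq\alpha$.

\medskip

The unprovability claims now follow from Theorem \ref{main}. For provability, note that $\tau$ and $o$ are given by closed terms and that (C1)--(C3) are provable. Theorem \ref{clocked}, with the stopping terms used above, gives $\UU A_\alpha^+\rightarrow\TR$. Conversely, for standard $x\leq_12$, use \eqref{xi} to find $m_0$ if it exists. Output the constant sequence with value $2-x(m_0)$ in that case, and $00\dots$ otherwise.
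\end{proof}

\begin{rem}[Dependence on coding]\label{coding}
Replace each solution $y$ by all the sequences $0^n*\seq1*y$. The new problem is Weihrauch equivalent to the old one, but it has rank $\infty$, because the constant maps $0^L$ are approximations. By Theorem \ref{main}, no Weihrauch invariant can therefore characterise the scope of the trick. This includes the rank from \cite{Mou}.
\end{rem}

\subsection{Unbounded problems}
If a continuous parameter of type two is allowed, we obtain a characterisation for all problems on Baire space.

\begin{thm}\label{baire}
For any problem $A$, the following are equivalent, where $\Phi$ ranges over the realisers of $A$ and $\Xi$ over the extensionality functionals for $\Phi$.
\begin{enumerate}
\item[(a)] $\rk(A)<\infty$.
\item[(b)] There are a closed $t\in T_0$, a real $r$, and a continuous $G^2$ such that $\MU(t(r,G,\Phi,\Xi))$ for all $\Phi,\Xi$.
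\item[(c)] There are a closed $t\in T$, a real $r$, and a continuous $G^2$ such that $\TJ(t(r,G,\Phi,\Xi))$ for all $\Phi,\Xi$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (a). The clock from Lemma \ref{clocks} has countable range, so we may take its values in a well-order $\lhd$ on $\N$. Let $G(h)$ be the least $j$ with $\neg[h(j+1)\lhd h(j)]$. This is a continuous stopping functional. Term extraction from Theorem \ref{clocked}, with $W$ as an additional standard variable, gives (b) as before. Clearly (b) implies (c).

Now assume (c), and suppose that $g_0,g_1,\dots$ is an infinite chain of approximations, with $g_n$ of length $n$. Its union is a continuous $\Psi:\N^\N\to\N^\N$. Choose realisers $\Phi_n$ with $g_n(x)\prec\Phi_n(x)$ for all $x$.

Define $a_n\to a$ at type $0$ as eventual equality, and at function types by requiring $a_n(b_n)\to a(b)$ whenever $b_n\to b$. At type $1$ this is convergence in Baire space. By induction on terms, the constant sequence $t$ converges to $t$. The same holds for $r$ and $G$. The continuity of $\Psi$ gives $\Phi_n\to\Psi$. It also gives $\Xi_{\Phi_n}\to\Xi_\Psi$, because if $x_n\to x$ and $x_n'\to x'\neq x$, then the first difference between $x_n$ and $x'_n$ is eventually that between $x$ and $x'$.

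Since $1^n*00\dots\to11\dots$, the functional $t(r,G,\Phi_n,\Xi_{\Phi_n})$ takes the same value at $1^n*00\dots$ and at $11\dots$ for large $n$. This contradicts (c).
\end{proof}

\begin{rem}[Boundedness is needed]
Let $G$ be the continuous stopping functional for the ordinals $\leq\varepsilon_0$. Consider the problem whose solutions at a pair $(x,h)$ are the sequences $\seq{G(h)}*y$ with $A_{\varepsilon_0}(x,y)$. Its rank is at least $\varepsilon_0$. From a realiser and an extensionality functional, terms of $T_0$ recover $G$, a realiser of $A_{\varepsilon_0}$, and an extensionality functional for the latter. By the previous proof, they then recover $\mu$. Thus (c)$\Rightarrow$(a) in Theorem \ref{main} fails for some unbounded problems.
\end{rem}

\section{Beyond the scope of the trick}\label{beyond}
In this section, we assume only that player I has a winning strategy. This includes many problems of rank $\infty$.

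\subsection{One algorithm for all winning strategies}
On the nonstandard side, it suffices to state the correctness of $\Phi$ relative to `st'. Let
\[
\UU A^*\equiv(\exists^\st\Phi)\big[(\forall^\st x)A^\st(x,\Phi(x))\wedge\SE(\Phi)\big].
\]

\begin{thm}\label{universal}
There are closed terms $d,e\in T_0$ such that, for every problem $A$:
\begin{enumerate}
\item[(i)] $\RCAO$ proves $[(\exists\tau)\WIN_A(\tau)]^\st\wedge\UU A^*\rightarrow\TR$;
\item[(ii)] $\RCAo$ proves $d(\tau,\Phi,k)=0\rightarrow\TJ(e(\tau,\Phi,k))$;
\item[(iii)] $\RCAo$ proves $\WIN_A(\tau)\wedge\UU A(\Phi)\rightarrow(\exists k)(d(\tau,\Phi,k)=0)$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i), let $\tau$ and $\Phi$ be standard witnesses. If $\TR$ fails, then Theorem \ref{fixed} and $\WIN_A(\tau)^\st$ give $\neg A^\st(x,\Phi(x))$ for the standard real $x=\tau[p]$, a contradiction.

\medskip

For (ii), use the notation of Section \ref{sharper}. Given $k$, let $z_n$ be $a_{n+k}$ if $D(a_{n+k})$, and $b_{n+k}$ otherwise. This sequence approaches $x$. Call $k$ \emph{good} if $(\forall n)D(z_n)$. With $v$ as in \eqref{v}, define $e$ by
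\[
e(\tau,\Phi,k)(f)=0\leftrightarrow D(v(f)).
\]
For good $k$, this functional is $\exists^2$.

Goodness can be decided by looking one step ahead. Define $h\leq_11$ by $h(m)=0\leftrightarrow\neg D(z_{m+1})$, and define $d$ by
\[
d(\tau,\Phi,k)=0\leftrightarrow\big[D(z_0)\wedge\neg D(v(h))\big].
\]
If $k$ is good, then $v(h)=x$, so $d$ vanishes. If $k$ is not good but $D(z_0)$ holds, then $h$ has a least zero $M$, and $D(z_M)$ holds. Since $v(h)=z_M$, the term $d$ does not vanish. Hence $d(\tau,\Phi,k)=0$ exactly for good $k$.

\medskip

For (iii), suppose first that $p(n)=0$ for all $n\geq n_0$. Then $x=a_{n_0}$. By \eqref{inv} and the definition of $p$, the sequence $\sigma_{n_0}*\seq{i_{n_0}}$ is an initial segment of $\Phi(x)$, but of no $\Phi(b_n)$ with $n\geq n_0$. Its length is at most $n_0+1$, so $k=n_0+1$ is good.

Suppose next that $p$ has infinitely many non-zero values. Since $A(x,\Phi(x))$ holds and $\tau$ is winning, $p$ does not spell $\Phi(x)$. So $\sigma_k\not\prec\Phi(x)$ for some $k$. As $|\sigma_k|\leq k$ and $\sigma_k\prec\Phi(a_n)$ for all $n\geq k$, this $k$ is good.
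\end{proof}

Grilliot's theorem computes $\exists^2$ from a discontinuous realiser and a real chosen for that realiser. In the following corollary, one real serves all realisers and one algorithm serves all problems.

\begin{cor}
There is an algorithm in the sense of Kleene's S1--S9 such that, for every problem $A$ with Borel graph, exactly one of the following holds.
\begin{enumerate}
\item[(a)] $A$ has a continuous realiser.
\item[(b)] There is a real $\tau$ such that the algorithm computes $\exists^2$ from $(\tau,\Phi)$ for every realiser $\Phi$ of $A$.
\end{enumerate}
\end{cor}
\begin{proof}
The algorithm searches for the least $k$ with $d(\tau,\Phi,k)=0$ and runs $e(\tau,\Phi,k)$. The game for $A$ is Borel, hence determined (\cite{Mar}). A winning strategy for II gives a continuous realiser, and one for I gives (b) by the theorem. The cases exclude each other, since a total functional of type two computable from a real and a continuous functional is continuous (see \cite{LN}).
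\end{proof}

\subsection{Non-computable sets}
Let $\NC(x,y)$ be the bounded problem $x\leq_11\rightarrow y\not\leq_Tx$. Here $y\not\leq_Tx$ is the formula $(\forall c)(\exists n)(\forall m)(\varphi^x_{c,m}(n)\neq y(n))$, where $\varphi^x_{c,m}$ is the $c$-th oracle program run for $m$ steps. In contrast to \cite[\S3.4]{Zoo}, a realiser is not asked to supply $n$.

\begin{cor}\label{nc}~
\begin{enumerate}
\item[(i)] $\RCAo$ proves $\UU\NC\leftrightarrow(\exists^2)$.
\item[(ii)] $\RCAO$ proves $\UU\NC^*\leftrightarrow\TR$.
\item[(iii)] $\PP$ plus all true internal sentences does not prove $\UU\NC^+\rightarrow\TR$. No term of $T$ defines $\exists^2$ from every realiser of $\NC$, even given an extensionality functional.
\end{enumerate}
\end{cor}
\begin{proof}
Let $\tau(s)$ be entry number $|s|$ of the binary sequence $0\,1^{s(0)}\,0\cdots1^{s(|s|-1)}\,0$, counting from zero. Then $\tau[p]=0\,1^{p(0)}\,0\,1^{p(1)}\,0\cdots$. Let $c_0$ be the program which, on input $n$, decodes $p$ from its oracle until $n+1$ digits have been announced, and returns the last of these. If $p$ spells $y$, then $c_0$ computes $y$ from $\tau[p]$. So $\RCAo$ proves $\WIN_\NC(\tau)$.

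If $p$ is standard and $(p\text{ spells }y)^\st$, take $\ell$ as in \eqref{ell}. For standard $n$, the program returns $y(n)$ within a number of steps primitive recursive in $\ov p\,\ell(n+1)$, and this number is standard. So $\RCAO$ proves $\WIN_\NC(\tau)^\st$. Theorem \ref{universal} now gives the forward implications in (i) and (ii).

For the converses, use $\mu$ to put $\Phi(x)(c):=1$ if $\varphi^x_c(c)$ halts with value $0$, and $\Phi(x)(c):=0$ otherwise. With $\xi$ from \eqref{xi} in place of $\mu$, the same term is standard and correct for standard $x,c$.

Finally, every finite sequence extends to a solution of any instance, so $\rk(\NC)=\infty$. Item (iii) follows from Theorems \ref{main} and \ref{baire}.
\end{proof}

By item (iii), the unbounded search in Theorem \ref{universal} cannot be replaced by a term of $T$. By item (i), $(\exists^2)$ follows from any functional which maps each $X$ to a set that is Martin-L\"of random, $1$-generic, or hyperimmune relative to $X$. No randomness deficiency or other numerical witness has to be supplied.

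\end{document}
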